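# A short proof of the local Langlands correspondence for $\mathrm{GL}_n$ over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a local field of characteristic $p>0$. We prove the local Langlands correspondence for $\mathrm{GL}_n$ over $F$, together with its characterization by the test functions $f_{\tau,h}$. Our Galois representations come from the point count of Laumon–Rapoport–Stuhler at places of good reduction, and they are allowed to be virtual. Zeros of $\gamma$-factors give irreducibility and injectivity, and two short inductions give surjectivity. The trace identity for $f_{\tau,h}$ comes last, by comparison with the unramified test function.

## Introduction

Let $F$ be a local field of characteristic $p>0$, with ring of integers $\mathcal O$ and residue field $\kappa=\mathbb F_q$. The local Langlands correspondence matches cuspidal representations of $\mathrm{GL}_n(F)$ with irreducible $n$-dimensional representations of the Weil group $W_F$, preserving local factors of pairs. It is unique [Hen93], and it extends to all irreducible representations by [Zel].

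The first proof, by Laumon–Rapoport–Stuhler [LRS], relies on Henniart's numerical correspondence [Hen88] for surjectivity. The theorem also follows from the global correspondence [LLaf], [VLaf], which requires a converse theorem and Galois representations for all cusp forms. Li-Huerta [LH] adapted Scholze's method [Sch] to give another proof, which characterizes the correspondence by traces.

That characterization uses functions $f_{\tau,h}\in C_c^\infty(\mathrm{GL}_n(F))$, defined in §1 from deformation spaces of local shtukas. Here $h\in C_c^\infty(\mathrm{GL}_n(\mathcal O))$, and $\tau\in W_F$ has degree $v(\tau)>0$. We prove the following three statements, which are Theorems A, C and D of [LH].

**Theorem A.** *Let $\pi$ be an irreducible smooth representation of $\mathrm{GL}_n(F)$.*

1. *There is a unique $n$-dimensional semisimple smooth representation $\operatorname{rec}(\pi)$ of $W_F$ such that, for all $\tau$ and $h$,*
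$$\operatorname{tr}(f_{\tau,h}\mid\pi)=q^{(n-1)v(\tau)/2}\operatorname{tr}(\tau\mid\operatorname{rec}(\pi))\operatorname{tr}(h\mid\pi).$$
2. *If $\pi$ is a subquotient of the normalized parabolic induction of an irreducible representation $\pi_1\otimes\dots\otimes\pi_k$, then $\operatorname{rec}(\pi)=\bigoplus_i\operatorname{rec}(\pi_i)$.*

**Theorem B.** *The map $\operatorname{rec}$ is a bijection from irreducible cuspidal representations of $\mathrm{GL}_n(F)$ to irreducible $n$-dimensional smooth representations of $W_F$, both taken up to isomorphism.*

**Theorem C.** *Let $\pi,\pi'$ be irreducible cuspidal, let $\chi$ be a character of $F^\times$, and let $\psi$ be a nontrivial character of $F$. Then:*

1. $\operatorname{rec}(\chi)=\chi\circ\operatorname{Art}^{-1}$;
2. $\operatorname{rec}(\pi\otimes\chi\circ\det)=\operatorname{rec}(\pi)\otimes\operatorname{rec}(\chi)$;
3. $\det\operatorname{rec}(\pi)=\operatorname{rec}(\omega_\pi)$ *and* $\operatorname{rec}(\pi^\vee)=\operatorname{rec}(\pi)^\vee$;
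4. $L(s,\pi\times\pi')=L(s,\operatorname{rec}\pi\otimes\operatorname{rec}\pi')$ *and* $\epsilon(s,\pi\times\pi',\psi)=\epsilon(s,\operatorname{rec}\pi\otimes\operatorname{rec}\pi',\psi)$.

We prove these in the order C, B, A. Our only source of Galois representations is the count in [LRS] at good reduction, which [LH] also takes as input. It concerns almost all places and says nothing about the ramified ones. We also use the Jacquet–Langlands correspondence, the functional equations of global $L$-functions, and Laumon's local Fourier transform, on which the functional equation on the Galois side already rests. Three things shorten the argument.

First, virtual representations suffice. Comparing functional equations shows that the virtual representation attached to a cuspidal $\pi$ has norm $1$, so it is irreducible. No purity theorem is needed. The comparison is the method of [Del], [Hen86] and [LRS, §15], and the use of poles to compute inner products appears in [Hen00].

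Second, we prove surjectivity directly instead of quoting [Hen88]. The formula in Proposition 4.3 was conjectured by Koch and proved by Henniart. The idea of combining the Fourier transform with twisting and tame descent belongs to Henniart and Laumon; we arrange it as one induction on the Swan conductor. On the automorphic side, we replace Koch's enumeration for division algebras [Koc] by a recursion in which bijectivity at lower levels supplies every term.

Third, Theorem A does not require a new Langlands–Kottwitz count. A soft argument shows that the two sides of the global trace identity are $A$ times a twisted orbital integral and $B$ times an orbital integral, with $A$ and $B$ independent of $h$. The unramified case then forces $A=B$. Scholze–Shin [SS] earlier deduced identities of test functions from local-global compatibility over $p$-adic fields, using the full count.

As a result, we do not invoke types, Lubin–Tate theory, base change or automorphic induction of representations, or a converse theorem. The global Theorem B of [LH] is a tool there. We need and prove only a special case of it, Corollary 4.7.

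### Outline

In §1 we define $f_{\tau,h}$. In §2 we state the global input and globalize cuspidal representations. In §3 we construct $\operatorname{rec}$ and prove Theorem C. We prove Theorem B in §4 and Theorem A in §5.

### Notation

Write $F=\kappa(\!(\varpi)\!)$, and let $F_r\supset\mathcal O_r$ be the unramified extension of degree $r$ and its ring of integers. Put $K=\mathrm{GL}_n(\mathcal O)$ and $K_r=\mathrm{GL}_n(\mathcal O_r)$, each of volume $1$. A geometric Frobenius $\Phi\in W_F$ has $v(\Phi)=1$ and corresponds under $\operatorname{Art}$ to a uniformizer. We use $\operatorname{Art}$ to identify characters of $F^\times$ and $W_F$. We write $\pi[s]=\pi\otimes|\det|^s$ and $\rho(s)=\rho\otimes|\cdot|^s$. Fix $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$.

## 1. Deformation spaces of local shtukas

In this section we write the deformation spaces in coordinates and define the test functions. The coordinates are of the kind used in [HV], and they make local constancy immediate.

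**1.1.** Put $\mu=\operatorname{diag}(\varpi,1,\dots,1)$ and $\mathcal B_r=K_r\mu K_r$. An element $\delta\in\mathcal B_r$ defines a local shtuka $(\mathcal O_r^n,\delta\sigma)$, where $\sigma$ raises coefficients to the $q$-th power and fixes $\varpi$.

Let $(R,\mathfrak m)$ be an Artinian local $\mathcal O_r$-algebra. Write $\zeta\in R$ for the image of the uniformizer, and keep $\varpi$ as a formal variable. A *deformation* of $\delta$ is a lift $\tilde\delta\in M_n(R[\![\varpi]\!])$ whose cokernel is free of rank one over $R$ and killed by $\varpi-\zeta$. We identify $\tilde\delta$ with $g^{-1}\tilde\delta\sigma(g)$ for $g\equiv1\bmod\mathfrak m$.

For $u=(u_2,\dots,u_n)$, let $\Delta(u)$ be the identity matrix with its first column replaced by $(\varpi-\zeta,u_2,\dots,u_n)$. Write $\delta=k_1\mu k_2$ and set $\delta_u=k_1\Delta(u)k_2$.

**Lemma.** *Every deformation of $\delta$ is isomorphic to $\delta_u$ for a unique $u\in\mathfrak m^{n-1}$.*

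*Proof.* We first show that every $\tilde\delta$ is uniquely $g\delta_u$ with $g\equiv1\bmod\mathfrak m$. We may assume $k_1=k_2=1$. Row operations congruent to $1$ turn the last $n-1$ columns into those of the identity. The condition on the cokernel makes the top left entry a unit times $\varpi-\zeta$, and division by it makes the rest of the first column constant. For uniqueness, the row span determines $u$, and $\Delta(u)$ is not a zero divisor.

If $g\equiv1\bmod\mathfrak m^a$, then $\sigma(g)\equiv1\bmod\mathfrak m^{a+1}$. So $g\delta_u$ is isomorphic to $\delta_u\sigma(g)=g'\delta_{u'}$, where $g'\equiv1\bmod\mathfrak m^{a+1}$. Iterating gives existence. Likewise, an equation $\delta_u\sigma(g)=g\delta_{u'}$ with $g\equiv1\bmod\mathfrak m^a$ forces $g\equiv1$ and $u\equiv u'$ modulo $\mathfrak m^{a+1}$. This gives uniqueness. ∎

**1.2.** The generic fiber of the deformation space is therefore an open unit polydisc over $F_r$. Let $X_{\delta,m}$ be its cover parametrizing invertible matrices $g$ modulo $\varpi^m$ with
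$$\delta_u\,\sigma(g)=g.\tag{1}$$
This is a finite étale torsor under right multiplication by $\mathrm{GL}_n(\mathcal O/\varpi^m)$. Such a $g$ is dual to a Drinfeld basis, so $X_{\delta,m}$ is the generic fiber of the deformation space with Drinfeld level-$m$ structure. The duality builds in the inverse transpose that appears as $h^\vee$ in [Sch].

Berkovich's comparison theorem [Ber, Theorem 3.1] identifies the stalk of nearby cycles at a closed point with the cohomology of the tube of that point. Equation (1) defines a cover of all of $\mathbb A^{n-1}_{F_r}$, so the geometric cohomology of $X_{\delta,m}$ is such a stalk and is finite-dimensional.

Let $v(\tau)=r>0$, and let $h$ factor through $\mathrm{GL}_n(\mathcal O/\varpi^m)$. Define
$$\phi_{\tau,h}(\delta)=\sum_i(-1)^i\operatorname{tr}\big(\tau\times h\mid H^i(X_{\delta,m},\overline{\mathbb Q}_\ell)\big)$$
for $\delta\in\mathcal B_r$, and extend by zero to $\mathrm{GL}_n(F_r)$.

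This function is invariant under $\sigma$-conjugation by $K_r$. It is locally constant, because replacing $k_1$ by $kk_1$ with $k\equiv1\bmod\varpi^m$ does not change (1). A polydisc has the cohomology of a point, so
$$\phi_{\tau,\mathbf 1_K}=\mathbf 1_{\mathcal B_r}.\tag{2}$$

**1.3.** Call $\gamma\in\mathrm{GL}_n(F)$ *regular* if its characteristic polynomial $P_\gamma$ is separable. Put $N\delta=\delta\sigma(\delta)\cdots\sigma^{r-1}(\delta)$. The elements $\delta$ for which $N\delta$ has characteristic polynomial $P_\gamma$ form at most one $\sigma$-conjugacy class, with twisted centralizer $T=F[\gamma]^\times$ [AC, Lemma 1.1]. Set
$$\operatorname{TO}_\gamma(\phi)=\int_{T\backslash\mathrm{GL}_n(F_r)}\phi(x^{-1}\delta\sigma(x))\,dx,$$
and set $\operatorname{TO}_\gamma(\phi)=0$ if there is no such $\delta$.

A *transfer* of $\phi$ is a function $f\in C_c^\infty(\mathrm{GL}_n(F))$ whose orbital integrals satisfy $\operatorname{O}_\gamma(f)=\operatorname{TO}_\gamma(\phi)$ for all regular $\gamma$. Transfers exist [HL, I.2.5], and $f_{\tau,h}$ denotes any transfer of $\phi_{\tau,h}$. Regular orbital integrals are locally constant. They determine traces, by Weyl's integration formula and the local integrability of characters [Lem].

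## 2. Moduli spaces of $\mathscr D$-elliptic sheaves

We now state the global results that we use. We then show that a test function can isolate one characteristic polynomial. This globalizes cuspidal representations, and it will also drive the proof of Theorem A.

**2.1.** Let $\mathbf F$ be the function field of $\mathbb P^1_\kappa$, with adeles $\mathbb A$. Choose distinct places $o,\infty,x_1,x_2,w$, the first two of degree one, and identify $\mathbf F_o=F$. Let $\mathbf D$ be the central division algebra of degree $n$ with invariants $\pm1/n$ at $x_1,x_2$ and $0$ elsewhere. Put $G=\mathbf D^\times$.

An *automorphic representation of $G$* will mean a constituent $\Pi$ of the space of smooth functions on the compact quotient $G(\mathbf F)\mathbf F_\infty^\times\backslash G(\mathbb A)$. It has multiplicity one, and away from $x_1,x_2$ it agrees with a discrete automorphic representation of $\mathrm{GL}_n(\mathbb A)$ [BR, Theorems 3.2 and 3.3]. By [MW], the latter is cuspidal if $\Pi_\infty$ is the Steinberg representation, and is a character if $\Pi_\infty$ is trivial.

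Let $f_\infty\in C_c^\infty(\mathrm{PGL}_n(\mathbf F_\infty))$ be the Euler–Poincaré function [LRS, (13.2)]. Its value at $1$ and its regular elliptic orbital integrals are nonzero. The number $e(\Pi)=\operatorname{tr}(f_\infty\mid\Pi_\infty)$ equals $1$ if $\Pi_\infty$ is trivial, $(-1)^{n-1}$ if it is Steinberg, and $0$ otherwise. For $f\in C_c^\infty(G(\mathbb A^\infty))$, integrating the kernel over the diagonal gives
$$\Theta(f):=\sum_\Pi e(\Pi)\operatorname{tr}(f\mid\Pi^\infty)=\int\sum_{\gamma'\in G(\mathbf F)}(f_\infty f)(x^{-1}\gamma'x)\,dx.\tag{3}$$

**2.2.** Fix a maximal order $\mathscr D$ of $\mathbf D$. A *$\mathscr D$-elliptic sheaf* over an $\mathcal O$-scheme $S$ is an increasing chain $(\mathscr E_i)_{i\in\mathbb Z}$ of locally free right $\mathscr D\boxtimes\mathcal O_S$-modules of rank one on $\mathbb P^1\times S$, with compatible injections $\mathsf F:\sigma^*\mathscr E_i\to\mathscr E_{i+1}$. One requires that:

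- $\mathscr E_{i+n}=\mathscr E_i(\infty)$;
- $\mathscr E_{i+1}/\mathscr E_i$ is a vector bundle of rank $n$ on $\infty\times S$;
- $\operatorname{coker}\mathsf F$ is a vector bundle of rank $n$ on the graph of $S\to\mathbb P^1$.

Let $\mathcal K\subset G(\mathbb A^{\infty,o})$ be a small compact open subgroup. Taken up to shifts of the index, these objects with level-$\mathcal K$ structure have no automorphisms and are parametrized by a smooth projective $\mathcal O$-scheme $\mathcal M_{\mathcal K}$. The group $G(\mathbb A^{\infty,o})$ acts on this tower, whose transition maps are finite étale [LRS, §§4–7].

The generic fibers descend to $\mathbf F$, where one can also add level structure at $o$. Let $[H]$ be the alternating sum of the $\overline{\mathbb Q}_\ell$-cohomology groups of the full tower. It is a virtual representation of $G(\mathbb A^\infty)\times\operatorname{Gal}(\mathbf F^{\rm sep}/\mathbf F)$.

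Let $\Sigma$ be a $\mathbb Z$-linear combination of $\ell$-adic Galois representations of $\mathbf F$, each unramified almost everywhere. Write $\Sigma_x$ for its semisimplified restriction to the Weil group at $x$, which is a virtual smooth representation. We say that $\Sigma$ is *associated* with $\Pi$ if $\Sigma_x=\bigoplus_i\chi_i$ for almost all $x$, where $\chi_1,\dots,\chi_n$ are the unramified characters forming the cuspidal support of $\Pi_x$.

**Theorem** ([LRS, (13.6), (14.7), (14.9)], with multiplicity one). *We have*
$$[H]=\sum_\Pi e(\Pi)\,\Pi^\infty\otimes\Sigma(\Pi)(\tfrac{1-n}2),$$
*where $\Sigma(\Pi)$ is a virtual representation associated with $\Pi$.*

**2.3.** For $\gamma\in G(\mathbf F)$, write $P_\gamma$ for its reduced characteristic polynomial.

**Lemma.** *Fix $\gamma\in G(\mathbf F)$, a compact set $\Omega\subset\mathrm{GL}_n(F)$, and $c\ge1$. There is a small $\mathcal K$ such that $P=P_\gamma$ for every monic $P\in\mathbf F[X]$ of degree $n$ satisfying the following conditions:*

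1. *at $o$, it is the characteristic polynomial of an element of $\Omega$;*
2. *away from $o$ and $\infty$, it is that of an element of $\mathcal K\gamma\mathcal K$;*
3. *at $\infty$, the ratios of its roots have absolute value at most $c$.*

*Proof.* Start with any $\mathcal K$. The first two conditions bound the coefficients away from $\infty$. The product formula then bounds $|P(0)|_\infty$, and the third condition bounds the coefficients at $\infty$. Since $\mathbf F$ is discrete in $\mathbb A$, only finitely many $P$ occur. Shrinking $\mathcal K$ at $w$ excludes all but $P_\gamma$. ∎

Choose $c$ so that the third condition holds on the support of $f_\infty$. Put $f^o=\mathbf 1_{\mathcal K\gamma\mathcal K}/\operatorname{vol}(\mathcal K)$, and let $f_o$ be supported in $\Omega$. Then only elements $\gamma'$ with $P_{\gamma'}=P_\gamma$ contribute to (3).

Suppose that $\gamma=1$, or that $\gamma$ is regular and elliptic at $\infty$. The contributing elements form a single conjugacy class, by Skolem–Noether and because $\mathbf D$ is a division algebra. Unfolding (3) gives
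$$\Theta(f_of^o)=B\cdot\operatorname{O}_\gamma(f_o),\qquad B\neq0\text{ independent of }f_o.\tag{4}$$
Here $B$ is a volume times $\operatorname{O}_\gamma(f_\infty)\operatorname{O}_\gamma(f^o)$.

**2.4. Proposition.** *Every irreducible cuspidal representation $\pi$ of $\mathrm{GL}_n(F)$ is an unramified twist of $\Pi_o$ for some cuspidal automorphic representation $\Pi$ of $\mathrm{GL}_n(\mathbb A)$ that has central character of finite order and admits an associated $\Sigma$.*

*Proof.* For $n=1$, extend $\pi|_{\mathcal O^\times}$ to an idele class character of finite order and use class field theory.

For $n\ge2$, restrict a matrix coefficient of $\pi^\vee$ to $\{\det g\in\mathcal O^\times\}$. This gives a compactly supported $f_o$, which we can choose with $f_o(1)\ne0$. By Schur orthogonality, $f_o$ kills every irreducible representation other than the unramified twists of $\pi$.

By (4) with $\gamma=1$, some automorphic representation of $G$ with $e(\Pi)\ne0$ has such a twist as its component at $o$. It is not a character, so $\Pi_\infty$ is Steinberg. Now apply 2.1 and Theorem 2.2. ∎

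## 3. Duals, $L$-functions, and $\epsilon$-factors

In this section we construct $\operatorname{rec}$ on cuspidal representations. Its irreducibility, its injectivity and Theorem C all follow from one identity of $\gamma$-factors.

**3.1.** On both sides, put $\gamma(s)=\epsilon(s)L^\vee(1-s)/L(s)$, where $L^\vee$ is the $L$-factor of the dual. On the Galois side, $\gamma$ depends only on the semisimplification and extends to virtual representations. We use the following standard facts, for $\pi$ and $\pi'$ generic.

(a) The factor $\gamma(s,\pi\times\pi',\psi)$ is the product of the factors of the pairs formed from the two cuspidal supports. For cuspidal $\pi$ and $\pi'$, the poles of $L(s,\pi\times\pi'^\vee)$ are simple and occur exactly where $\pi[s]\cong\pi'$ [JPSS].

(b) Let $\rho$ be a virtual representation of dimension $nn'$ and determinant $\omega_\pi^{n'}\omega_{\pi'}^n$. Then $\gamma(s,\pi\times\chi\pi',\psi)=\gamma(s,\rho\otimes\chi,\psi)$ for all sufficiently ramified $\chi$ [JS], [Del, 4.16].

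(c) For a sufficiently large finite set $S$ of places,
$$L^S(s)=\prod_{x\in S}\gamma_x(s)\cdot L^{S,\vee}(1-s).$$
This holds for pairs of cuspidal automorphic representations (see [LLaf, Appendice B]). It also holds for $\ell$-adic Galois representations, by Grothendieck's functional equation and Laumon's product formula [Lau87, 3.2.1.1].

**3.2.** Call $(\pi,\rho)$ a *global pair* if it has the form $(\Pi_o[s],\Sigma_o(s))$. Here $\Pi$ is cuspidal on $\mathrm{GL}_n(\mathbb A)$ with central character of finite order, $\Sigma$ is associated with $\Pi$, and $s\in\mathbb C$.

Then $\pi$ is generic and $\dim\rho=n$. By Chebotarev's theorem, $\det\Sigma=\omega_\Pi$, so $\det\rho=\omega_\pi$. Global pairs are stable under duality. They are also stable under twisting, since every character of $F^\times$ is an unramified twist of a component of an idele class character of finite order.

**Proposition.** *For global pairs $(\pi,\rho)$ and $(\pi',\rho')$, we have $\gamma(s,\pi\times\pi',\psi)=\gamma(s,\rho\otimes\rho',\psi)$.*

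*Proof.* Unramified twists translate $s$, so we may take the pairs to be $(\Pi_o,\Sigma_o)$ and $(\Pi'_o,\Sigma'_o)$. Changing $\psi$ multiplies both sides by the same factor, because dimensions and determinants agree. So we may take $\psi$ to be a component of a character of $\mathbb A/\mathbf F$.

Choose a finite set $S\ni o$ outside which all the data are unramified and match. The group $F^\times\times\prod_{x\in S\setminus o}\mathcal O_x^\times$ embeds in $\mathbb A^\times/\mathbf F^\times$ as a closed cocompact subgroup. Hence there is an idele class character $\chi$ of finite order that is trivial at $o$ and as ramified as we like at every other place of $S$.

Compare the functional equations (c) for $\Pi\times\chi\Pi'$ and $\Sigma\otimes\Sigma'\otimes\chi$. The partial $L$-functions agree. The $\gamma$-factors agree outside $S$ by (a), and on $S\setminus o$ by (b). Therefore they agree at $o$. ∎

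**3.3.** Give virtual representations of $W_F$ the inner product for which the irreducible ones are orthonormal.

**Corollary.** *Let $(\pi,\rho)$ and $(\pi',\rho')$ be global pairs, with $\pi'$ cuspidal. Let $\pi_1,\dots,\pi_k$ be the cuspidal support of $\pi$. Then*
$$\langle\rho,\rho'\rangle=\#\{i:\pi_i\cong\pi'\}.$$

*Proof.* Let $a_j$ be the multiplicity of $|\cdot|^j$ in $\rho\otimes\rho'^\vee$. The order of vanishing of $\gamma(s,\rho\otimes\rho'^\vee,\psi)$ at $s=-j$ is $a_j-a_{j+1}$. Summing over $j\ge0$ gives $a_0=\langle\rho,\rho'\rangle$.

By (a), the order of $\gamma(s,\pi\times\pi'^\vee,\psi)$ at $s=-j$ is $b_j-b_{j+1}$, where $b_j=\#\{i:\pi_i[-j]\cong\pi'\}$. These orders sum to $b_0$. Apply Proposition 3.2. ∎

**3.4.** Let $\pi$ be irreducible cuspidal. By Proposition 2.4, it belongs to a global pair $(\pi,\rho)$. Corollary 3.3 gives $\langle\rho,\rho\rangle=1$. Since $\dim\rho=n>0$, it follows that $\rho$ is an irreducible representation. The same corollary shows that $\rho$ depends only on $\pi$ and determines $\pi$. We define $\operatorname{rec}(\pi)=\rho$, and we have shown that $\operatorname{rec}$ is injective.

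*Proof of Theorem C.* The first three parts follow from the properties of global pairs in 3.2.

Both $L$-factors in the fourth part are reciprocals of polynomials in $q^{-s}$ with constant term $1$. Their poles are simple and occur where $\pi[s]\cong\pi'^\vee$ and where $\operatorname{rec}(\pi)(s)\cong\operatorname{rec}(\pi')^\vee$, respectively. These conditions are equivalent, so the $L$-factors agree. Proposition 3.2 then gives the equality of $\epsilon$-factors. ∎

## 4. Counting: bijectivity of the correspondence

Our goal in this section is Theorem B. We first count representations of the inertia group. We then show that the representations of the units of a division algebra, which inject into these, are equally numerous.

**4.1.** Let $I\subset W_F$ be the inertia group, with upper ramification groups $I^r$. Let $V$ be an irreducible smooth representation of $I$. Its *slope* $\operatorname{sl}V$ is the least $r\geq0$ for which $I^{r+}$ acts trivially. By Hasse–Arf, $\operatorname{Sw}V=\dim V\cdot\operatorname{sl}V$ is an integer. The $\Phi$-orbit of $V$ is finite, and we call its size the *period* of $V$.

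Since $W_F/I\cong\mathbb Z$, Clifford theory identifies these orbits with the irreducible representations $\rho$ of $W_F$ up to unramified twist. The period $t$ is the number of unramified characters fixing $\rho$, and $\dim\rho=t\dim V$.

**4.2. Lemma.** *Let $r\ge1$ be an integer. Every smooth character $\alpha$ of the abelian group $I^r/I^{r+}$ extends to $I$. Exactly $q$ such characters are fixed by $\Phi$, and these extend to $W_F$.*

*Proof.* Choose a finite Galois extension $L/F$, fixed by $I^{r+}$, such that $\alpha$ is trivial on $I^r\cap W_L$. Let $E$ be its maximal unramified subextension. Put $\Gamma=\operatorname{Gal}(L/E)$, and let $i=\psi_{L/E}(r)$ be given by the Herbrand function.

By [Ser, V, §6], the norm induces a map
$$U_L^i/U_L^{i+1}\longrightarrow U_E^r/U_E^{r+1}$$
with kernel isomorphic to $\Gamma_i/\Gamma_{i+1}=\Gamma^r$. The source and target have the same order, so the cokernel has order $|\Gamma^r|$.

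Extend each character of this cokernel to $E^\times/U_E^{r+1}$, and view it as a character of $W_E$. It is trivial on $W_L^i=I^r\cap W_L$, so it restricts to a character of $\Gamma^r$. These restrictions are distinct, because the image of $I^r$ in $W_E^{\rm ab}$ corresponds to $U_E^r$. So we obtain every character of $\Gamma^r$, including $\alpha$.

Finally, a character of $U_E^r/U_E^{r+1}$ is fixed by $\Phi$ exactly when it factors through the norm to $U_F^r/U_F^{r+1}\cong\kappa$, since this norm is the trace of residue fields. This gives the last assertion. ∎

**4.3. Proposition.** *For $n\ge1$ and $j\ge0$, there are exactly $(q-1)q^j$ representations $V$ fixed by $\Phi$ with $\dim V\mid n$ and $n\operatorname{sl}V\le j$.*

*Proof.* Let $a(n,s)$ be the number of $V$ fixed by $\Phi$ with $\dim V\mid n$ and $n\operatorname{sl}V=s$. It vanishes unless $s$ is an integer. Counting tame characters gives $a(n,0)=q-1$. For $s\ge1$ we prove three relations.

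*Step 1: $a(n,s)=a(n+s,s)$.*

Laumon's local Fourier transform $\mathcal F^{(0,\infty')}$ is an equivalence from the category of $\ell$-adic Galois representations of $F$ to the full subcategory of those with all slopes less than $1$. It sends $(\dim,\operatorname{Sw})$ to $(\dim+\operatorname{Sw},\operatorname{Sw})$ [Lau87, 2.4.3]. By its definition, it commutes with unramified twists.

Irreducible $\ell$-adic representations are smooth on $I$, so up to unramified twist they also correspond to the orbits in 4.1. The transform therefore matches the fixed $V$ with invariants $(n/k,s/k)$ to those with invariants $((n+s)/k,s/k)$. Sum over $k\mid\gcd(n,s)$.

*Step 2: if $d\mid s$ and $m$ is prime to $q(q-1)s$, then $a(dm,s)=a(d,s)$.*

Let $I'\subset I$ be the inertia group of $F'=F(\varpi^{1/m})$. It is normal with cyclic quotient of order $m$, and restriction to $I'$ multiplies slopes by $m$. Every irreducible $V$ of slope $s/dm$ has dimension divisible by $m$, since $\operatorname{Sw}V$ is an integer.

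Let $\theta$ be a constituent of such a $V$ on the wild inertia group, with stabilizer $I_\theta\subset I$. Tame inertia is procyclic, so $V$ is induced from an extension of $\theta$ to $I_\theta$. As $\dim\theta$ is a power of $p$, we get $m\mid[I:I_\theta]$, and hence $I_\theta\subset I'$. Thus $V=\operatorname{Ind}_{I'}^IV'$, where $V'$ is irreducible of slope $s/d$. Moreover $\dim V\mid dm$ if and only if $\dim V'\mid d$.

Conversely, let $V'$ be irreducible of slope $s/d$ and of dimension dividing $d$. An irreducible $V$ containing $V'$ has dimension divisible by the coprime integers $m$ and $\dim V'$. So $V=\operatorname{Ind}_{I'}^IV'$.

The fibers of $V'\mapsto V$ are therefore torsors under $I/I'\cong\mathbb Z/m$. Choose $\Phi$ in $W_{F'}$. If it fixes $V$, it acts on the fiber by an affine map with multiplier $q^{\pm1}$. This map has exactly one fixed point, because $q-1$ is invertible modulo $m$. Since $F'\cong F$, the relation follows.

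*Step 3: if $d\mid s$, then $a(d,s)=(q-1)\sum_{j<s}a(d,j)$.*

Put $r=s/d$, and let $V$ be counted by $a(d,s)$. By Lemma 4.2, conjugation by $I$ fixes every character of $I^r/I^{r+}$. So $I^r$ acts on $V$ through a single character $\alpha$, which is nontrivial and fixed by $\Phi$. There are $q-1$ choices of $\alpha$. For each, twisting by an extension of $\alpha^{-1}$ to $W_F$ matches these $V$ with the fixed representations of slope less than $r$ and dimension dividing $d$.

*Conclusion.* We induct on $s$, for all $n$ at once. Put $d=\gcd(n,s)$. By the Chinese remainder theorem, choose $m\geq1$ prime to $q(q-1)s$ with $m\equiv n/d\pmod{s/d}$. The three steps give
$$a(n,s)=a(dm,s)=a(d,s)=(q-1)^2q^{s-1}.$$
Adding this to $\sum_{j<s}a(n,j)=(q-1)q^{s-1}$ gives $(q-1)q^s$. ∎

**4.4.** We now allow all periods. Define two sets:

- $X_q(n,j)$ consists of the $V$ whose period $t$ satisfies $t\dim V\mid n$, and for which $n\operatorname{sl}V\le j$.
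- $Z_q(n,j)$ consists of the tuples $(a_0,\dots,a_{\lfloor j/t\rfloor})$ in $\overline{\mathbb F}_q$, for $t\mid n$, that have $a_0\ne0$ and generate $\mathbb F_{q^t}$ over $\mathbb F_q$.

Frobenius permutes both sets.

**Corollary.** *For each $t$, the sets $X_q(n,j)$ and $Z_q(n,j)$ have equally many elements of period $t$.*

*Proof.* Fix $t\mid n$. For $V$ of period $t$, the conditions say that $\dim V\mid n/t$ and $(n/t)\operatorname{sl}V\le\lfloor j/t\rfloor$. For $u\mid t$, Proposition 4.3 over $F_u$ shows that $(q^u-1)q^{u\lfloor j/t\rfloor}$ representations satisfy these two conditions and are fixed by $\Phi^u$. This is also the number of $\mathbb F_{q^u}$-points of $\mathbb G_m\times\mathbb A^{\lfloor j/t\rfloor}$. Apply Möbius inversion. ∎

**4.5.** Let $D=\mathbb F_{q^n}(\!(\eta)\!)$, with $\eta a=a^q\eta$ and $\eta^n=\varpi$. This is a central division algebra of degree $n$ over $F$. Put
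$$G_q(n,j)=\big(\mathbb F_{q^n}[\eta]/\eta^{j+1}\big)^\times,$$
and let $Y_q(n,j)$ be its set of irreducible representations, permuted by conjugation by $\eta$.

As in 4.1, the orbits in $Y_q(n,j)$ correspond to the irreducible representations of $D^\times$ trivial on $1+\eta^{j+1}\mathcal O_D$, up to unramified twist. The size of an orbit is again the number of unramified self-twists.

The Jacquet–Langlands correspondence [Bad] is a bijection from the irreducible representations of $D^\times$ to the generalized Steinberg representations $\operatorname{St}_k(\pi_0)$ of $\mathrm{GL}_n(F)$. Here $k\mid n$, and $\pi_0$ is cuspidal on $\mathrm{GL}_{n/k}(F)$. It respects twists and Godement–Jacquet conductors, and a representation trivial on $1+\eta^{j+1}\mathcal O_D$ has conductor at most $n+j$ [ABPS, Theorem 2.2 and Proposition 2.6].

Let $V$ be a constituent of $\operatorname{rec}(\pi_0)|_I$. If $\pi_0$ is an unramified character, then $V$ has slope $0$. Otherwise the conductor of $\operatorname{St}_k(\pi_0)$ is $k$ times that of $\pi_0$, which makes it $n+n\operatorname{sl}V$ by Theorem C. In both cases $n\operatorname{sl}V\le j$.

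Since $\operatorname{rec}$ is injective and respects twists, the map $\operatorname{St}_k(\pi_0)\mapsto\operatorname{rec}(\pi_0)$ induces an injection
$$\{\text{orbits in }Y_q(n,j)\}\hookrightarrow\{\text{orbits in }X_q(n,j)\}\tag{5}$$
that preserves the sizes of orbits.

**4.6. Proposition.** *The map (5) is bijective.*

*Proof.* We induct on $j$, for all $q$ and $n$ at once. By Corollary 4.4, it suffices to show that $|Y_q(n,j)|=|Z_q(n,j)|$. We show that both sides satisfy the same recursion.

For $a\in\mathbb F_{q^n}^\times$, write $f=[\mathbb F_q(a):\mathbb F_q]$ and $J=\lfloor j/f\rfloor$. A superscript $(k)$ will denote the elements of period dividing $k$. We claim that
$$|Y_q(n,j)|=\sum_{a\in\mathbb F_{q^n}^\times}\Big(1+\sum_{k=1}^J\big|Y_{q^f}(n/f,J-k)^{(k)}\big|\Big).\tag{6}$$

The left side is the number of conjugacy classes of $G_q(n,j)$. This group is an extension of $\mathbb F_{q^n}^\times$ by a $p$-group. By Schur–Zassenhaus, the prime-to-$p$ part of an element is conjugate to a unique $a\in\mathbb F_{q^n}^\times$. The centralizer of $a$ consists of the units that are polynomials in $\eta^f$, so it is $G_{q^f}(n/f,J)$.

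It remains to count the classes of elements of $p$-power order in this centralizer. Apart from $1$, such an element is uniquely $1+\eta^{fk}x$, with $1\le k\le J$ and $x\in G_{q^f}(n/f,J-k)$. Conjugation acts on $x$ by conjugation twisted by $\eta^{fk}$. For any automorphism of a finite group, the twisted conjugacy classes are as numerous as the invariant irreducible representations. This proves (6).

Now take a tuple in $Z_q(n,j)$ of period $t$, and put $a=a_0$. Write $t=fu$, so that $u\mid n/f$ and $\lfloor j/t\rfloor=\lfloor J/u\rfloor$. There is one tuple with this $a_0$ and no other nonzero entry. For any other tuple, let $a_i$ be the first nonzero entry after $a_0$, and put $k=iu\le J$. Since $\lfloor J/u\rfloor-i=\lfloor(J-k)/u\rfloor$, we have
$$(a_i,\dots,a_{\lfloor J/u\rfloor})\in Z_{q^f}(n/f,J-k)^{(k)},$$
with period $u$. The original tuple is recovered from $a$, $k$ and this element by setting $i=k/u$, and all such triples occur. So (6) also holds with $Z$ in place of $Y$.

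Finally, $J-k<j$. The induction hypothesis and Corollary 4.4 therefore show that the two right sides agree term by term. For $j=0$ the inner sums are empty, which starts the induction. ∎

*Proof of Theorem B.* Injectivity was shown in 3.4. An irreducible $n$-dimensional $\rho$ gives an orbit in $X_q(n,j)$ for large $j$. By Proposition 4.6, it is an unramified twist of some $\operatorname{rec}(\pi_0)$, so it lies in the image of $\operatorname{rec}$. ∎

**4.7.** For an irreducible $\pi$ with cuspidal support $\pi_1,\dots,\pi_k$, define $\operatorname{rec}(\pi)=\bigoplus_i\operatorname{rec}(\pi_i)$. The second part of Theorem A then holds by transitivity of induction.

**Corollary.** *If $\Pi$ is an automorphic representation of $G$ with $e(\Pi)\ne0$, then $\Sigma(\Pi)_o=\operatorname{rec}(\Pi_o)$.*

*Proof.* If $\Pi$ is a character, this follows from class field theory and Chebotarev's theorem. Otherwise $(\Pi_o,\Sigma(\Pi)_o)$ is a global pair. By Corollary 3.3, both sides have the same inner product with $\operatorname{rec}(\pi')$ for every cuspidal $\pi'$. By Theorem B, these exhaust the irreducible representations of $W_F$. ∎

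## 5. The trace identity: comparison with good reduction

It remains to prove the first part of Theorem A. We write down a second test function that has the required traces by construction, and show that its orbital integrals are those of $f_{\tau,h}$.

**5.1.** Fix $\tau$ and $h$, and put $r=v(\tau)>0$. The function
$$\pi\longmapsto q^{(n-1)r/2}\operatorname{tr}(\tau\mid\operatorname{rec}(\pi))$$
depends only on the cuspidal support. By Theorem C it is regular on each Bernstein component. It therefore defines an element $z_\tau$ of the Bernstein center [BD], and $z_\tau*h\in C_c^\infty(\mathrm{GL}_n(F))$.

The spherical function $z_\tau*\mathbf 1_K$ has Satake transform $q^{(n-1)r/2}(z_1^r+\dots+z_n^r)$. Drinfeld's fundamental lemma [Lau96, (4.5.5)] says that the function with this transform is a transfer of $\mathbf 1_{\mathcal B_r}$. By (2), this is the case $h=\mathbf 1_K$ of the following statement.

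**Proposition.** *For all regular $\gamma\in\mathrm{GL}_n(F)$, we have $\operatorname{O}_\gamma(z_\tau*h)=\operatorname{TO}_\gamma(\phi_{\tau,h})$.*

The proof occupies 5.2–5.5.

**5.2.** Both sides are locally constant in $\gamma$, since the right side equals $\operatorname{O}_\gamma(f_{\tau,h})$. By weak approximation in $\mathbf D$, we may assume that $\gamma\in G(\mathbf F)$ is regular and elliptic at $\infty$.

Let $\Omega$ be a compact set containing the supports of $z_\tau*h$ and $z_\tau*\mathbf 1_K$, as well as all integral matrices whose determinant has valuation $r$. Choose $\mathcal K$ and $f^o$ as in 2.3. Theorem 2.2, Corollary 4.7 and (4) give
$$\operatorname{tr}(\tau\times h\times f^o\mid[H])=\Theta\big((z_\tau*h)f^o\big)=B\cdot\operatorname{O}_\gamma(z_\tau*h).\tag{7}$$
The same holds for $\mathbf 1_K$, with the same $B\ne0$.

**5.3.** Next we express the left side of (7) by fixed points. Put $\mathcal K'=\mathcal K\cap\gamma\mathcal K\gamma^{-1}$. The function $f^o$ acts by $c_{2*}c_1^*$, where $c_2:\mathcal M_{\mathcal K'}\to\mathcal M_{\mathcal K}$ is the projection and $c_1$ is translation by $\gamma$ followed by projection. Both maps are finite étale. Let
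$$\mathrm{Fix}=\{y\in\mathcal M_{\mathcal K'}(\bar\kappa):\operatorname{Fr}^rc_1(y)=c_2(y)\}.$$

A point $y\in\mathcal M_{\mathcal K'}(\bar\kappa)$ consists of a $\mathscr D$-elliptic sheaf $\mathscr E$, up to shift, and a $\mathcal K'$-orbit of trivializations $\iota$ of its Tate modules away from $o$ and $\infty$. The generic fiber $\mathscr V$ of $\mathscr E$ is free of rank one over $\mathbf D\otimes\bar\kappa$, and $\mathsf F$ is a $\sigma$-semilinear bijection of $\mathscr V$. By Morita equivalence, the completion of $\mathscr E$ at $o$ is $\Lambda^{\oplus n}$ for a local shtuka $\Lambda$ of rank $n$. Translation by $\gamma$ replaces $\iota$ by $\iota\gamma$ and changes the lattices only away from $o$ and $\infty$.

Thus $y\in\mathrm{Fix}$ exactly when there is a $\sigma^r$-semilinear bijection $b$ of $\mathscr V$, commuting with $\mathbf D$ and $\mathsf F$, such that:

- $b\Lambda=\Lambda$;
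- $b$ shifts the chain of lattices at $\infty$;
- $b\iota\gamma\in\iota\mathcal K$.

This $b$ is unique, because the objects have no automorphisms. By Lang's theorem, $\Lambda$ has a basis fixed by $b$. In that basis $b=\sigma^r$ and $\mathsf F=\delta(y)\sigma$, for some $\delta(y)\in\mathcal B_r$.

**Lemma.** *We have $\operatorname{tr}(\tau\times h\times f^o\mid[H])=\sum_{y\in\mathrm{Fix}}\phi_{\tau,h}(\delta(y))$.*

*Proof.* Choose $m$ as in 1.2. Let $\mathscr L$ be the pushforward of $\overline{\mathbb Q}_\ell$ from the cover of $\mathcal M_{\mathcal K,F}$ of level $m$ at $o$. Since $\mathcal M_{\mathcal K}$ is proper, the left side is a trace on $R\Gamma(\mathcal M_{\mathcal K,\bar\kappa},R\Psi\mathscr L)$. The operator comes from a cohomological correspondence over $(\operatorname{Fr}^rc_1,c_2)$.

Varshavsky's trace formula [Var, Theorem 2.3.2] applies to proper schemes whenever $q^r$ exceeds the ramification degree of $c_2$, which here is $1$. It says that $\mathrm{Fix}$ is finite and that our trace is the sum of the traces on the stalks at the fixed points.

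The Serre–Tate theorem [Boy, 7.4.4] identifies deformations of $\mathscr E$ with deformations of $\Lambda$, and a level structure at $o$ on the generic fiber is a solution of (1). By Berkovich's theorem, the stalk at $c_2(y)$ is thus the cohomology of $X_{\delta(y),m}$. The Hecke correspondence leaves $\Lambda$ unchanged, and the fixed point identifies $\sigma^{r*}\Lambda$ with $\Lambda$ through $b$. This is the descent datum that defines $X_{\delta(y),m}$ over $F_r$. So the operator on the stalk is $\tau\times h$, and its trace is $\phi_{\tau,h}(\delta(y))$. ∎

**5.4. Lemma.** *There is a constant $A$ such that*
$$\sum_{y\in\mathrm{Fix}}\phi(\delta(y))=A\cdot\operatorname{TO}_\gamma(\phi)$$
*for every locally constant function $\phi$ supported on $\mathcal B_r$ and invariant under $\sigma$-conjugation by $K_r$.*

*Proof.* For $y\in\mathrm{Fix}$, the map $\alpha=\mathsf F^rb^{-1}$ is a $\mathbf D\otimes\bar\kappa$-linear automorphism of $\mathscr V$. It commutes with $\mathsf F$, so its reduced characteristic polynomial $P$ is fixed by $\sigma$ and lies in $\mathbf F[X]$. We check the conditions of Lemma 2.3.

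1. At $o$, we have $\alpha=N\delta(y)$. So $P$ is integral, and its constant term has valuation $r$.
2. On the Tate modules, $\mathsf F$ is the identity. So $\iota^{-1}\alpha\iota=\iota^{-1}b^{-1}\iota$ lies in $\gamma\mathcal K$.
3. At $\infty$, both $\mathsf F$ and $b$ shift the periodic chain of lattices. So a scalar multiple of $\alpha^n$ preserves a lattice, and all roots of $P$ have the same absolute value.

Hence $P=P_\gamma$. In particular, $N\delta(y)$ has characteristic polynomial $P_\gamma$ for every $y\in\mathrm{Fix}$.

Call two fixed points equivalent if their triples $(\mathscr E,\iota\mathcal K',b)$ are isomorphic over $\mathbb P^1\setminus o$, up to shift. Fix $y$, put $\delta=\delta(y)$, and let $\Gamma$ be the automorphism group of its triple over $\mathbb P^1\setminus o$. Acting on $\Lambda[1/\varpi]$ embeds $\Gamma$ in the twisted centralizer $T$ of $\delta$.

We obtain the fixed points equivalent to $y$ by replacing $\Lambda$ with any lattice $\Lambda'\subset\Lambda[1/\varpi]$ such that $b\Lambda'=\Lambda'$ and $\mathsf F\Lambda'\subset\Lambda'$ has colength one. These lattices correspond to the cosets
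$$x\in\mathrm{GL}_n(F_r)/K_r\quad\text{with}\quad x^{-1}\delta\sigma(x)\in\mathcal B_r.$$
Two of them give the same point exactly when they lie in one $\Gamma$-orbit. The action of $\Gamma$ on them is free, again because the objects have no automorphisms. In particular $\Gamma$ is discrete in $T$. The class of $y$ therefore contributes
$$\int_{\Gamma\backslash\mathrm{GL}_n(F_r)}\phi(x^{-1}\delta\sigma(x))\,dx=\operatorname{vol}(\Gamma\backslash T)\operatorname{TO}_\gamma(\phi).$$
Taking $\phi=\mathbf 1_{\mathcal B_r}$ shows that the volume is finite. Let $A$ be the sum of these volumes over the finitely many classes. ∎

**5.5.** *Proof of Proposition 5.1.* Combine (7) with Lemmas 5.3 and 5.4, once for $h$ and once for $\mathbf 1_K$. Using (2), we get
$$B\cdot\operatorname{O}_\gamma(z_\tau*h)=A\cdot\operatorname{TO}_\gamma(\phi_{\tau,h}),\qquad B\cdot\operatorname{O}_\gamma(z_\tau*\mathbf 1_K)=A\cdot\operatorname{TO}_\gamma(\mathbf 1_{\mathcal B_r}).$$
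If $\operatorname{TO}_\gamma(\mathbf 1_{\mathcal B_r})\ne0$, the second equation and the fundamental lemma give $A=B$. The first equation is then the proposition.

If $\operatorname{TO}_\gamma(\mathbf 1_{\mathcal B_r})=0$, then $\operatorname{TO}_\gamma(\phi_{\tau,h})=0$, because $\phi_{\tau,h}$ is supported on $\mathcal B_r$. Since $B\ne0$, the first equation gives $\operatorname{O}_\gamma(z_\tau*h)=0$ as well. ∎

*Proof of Theorem A.* By Proposition 5.1 and 1.3,
$$\operatorname{tr}(f_{\tau,h}\mid\pi)=\operatorname{tr}(z_\tau*h\mid\pi)=q^{(n-1)r/2}\operatorname{tr}(\tau\mid\operatorname{rec}(\pi))\operatorname{tr}(h\mid\pi).$$
For uniqueness, choose $h$ with $\operatorname{tr}(h\mid\pi)\ne0$. The identity then prescribes the trace of every $\tau$ with $v(\tau)>0$. In any finite-dimensional smooth representation some power $\Phi^a$ acts centrally, so $k\mapsto\operatorname{tr}(\tau\Phi^{ak})$ is a linear combination of exponentials when the representation is semisimple. Its values for large $k$ determine its value at $k=0$. Thus all traces are prescribed, and they determine a semisimple representation. The second part was proved in 4.7. ∎
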